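\documentclass[11pt,letterpaper]{amsart}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.7\linespacing\@plus.7\linespacing}{.2\linespacing}%
  {\centering\normalfont\scshape}}
\makeatother

\usepackage[margin=3.4cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\begin{document}

\title[Forbidden intersections in finite general linear groups]{Forbidden intersections of large dimension\\in finite general linear groups}
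\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\GL(n,q)$ is $(t-1)$-intersection-free if no two of its elements agree on a subspace of dimension exactly $t-1$. When $t/n$ is small, the largest such sets are known to be the $t$-intersecting ones. For $t>n/2$ this is known to fail. We show that, for all $t\ge n/2$ and uniformly in $q$, the largest size is $q^{(n^2+t^2)/2+o(n^2)}$. This is a Frankl-R\"odl theorem for $\GL(n,q)$ with the best possible exponent. More generally, we determine the exponent when all rank distances in an interval $[c,d]$ with $c+d\le n+2$ are forbidden. The lower bounds come from maximum rank distance codes. The upper bounds are proved by an entropy argument, in which a pair at a forbidden distance is found as the two ends of a random walk.
\end{abstract}

\maketitle

\section{Introduction and results}

The Erd\H{o}s-Ko-Rado Theorem~\cite{EKR} bounds the size of a family of sets whose pairwise intersections are all large. A problem of Erd\H{o}s and S\'os asks what happens if only a single intersection size is excluded. If this size is small, one expects the same extremal families as before. If it is large, much bigger families appear, as in a construction of Frankl~\cite{Fra} from Steiner systems. The basic upper bound for forbidden intersections of linear size is the Frankl-R\"odl Theorem~\cite{FraRod}. It has analogs for codes and permutations~\cite{KeeLon}, and a modular intersection theorem for subspaces was proved by Frankl and Graham~\cite{FraGra}.

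We study this problem for the group $G_n=\GL(n,q)$, which we view as a subset of the space $M_n$ of $n\times n$ matrices over $\FF_q$. A set $Y\subseteq M_n$ is \emph{$t$-intersecting} if $\dim\ker(x-y)\ge t$ for all $x,y\in Y$, and it is \emph{$(t-1)$-intersection-free} if $\dim\ker(x-y)\ne t-1$ for all $x,y\in Y$. A \emph{$t$-coset} is a coset of the pointwise stabiliser in $G_n$ of a $t$-dimensional subspace. It has both properties, and its size is $q^{n(n-t)}$ up to a factor of at most $4$.

Ernst and Schmidt~\cite{ErnSch} proved that no $t$-intersecting set in $G_n$ is larger than a $t$-coset, provided that $n$ is large in terms of $t$. Ellis, Kindler, and Lifshitz~\cite{EKL} independently obtained this for $(t-1)$-intersection-free sets, together with the cases of equality. Kelman, Lindzey, and Sheinfeld~\cite{KLS} extended their theorem to $t\le\kappa n$ for an absolute constant $\kappa>0$. They also gave constructions showing that the extremal behaviour changes for $t>n/2$, where they expect no clean analog of the theorem. Our main result shows that, at the level of exponents, there is a simple answer throughout this range.

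\begin{theorem}
\label{thm:main}
Let $\eps>0$ and let $n$ be sufficiently large in terms of $\eps$. For every prime power $q$ and every integer $t$ with $n/2\le t\le n$, a largest $(t-1)$-intersection-free set $Y$ in $G_n$ satisfies
\[
\Bigl\lvert\,\log_q\abs{Y}-\frac{n^2+t^2}{2}\,\Bigr\rvert\le\eps n^2.
\]
\end{theorem}

We prove a more general statement. Call $Y\subseteq M_n$ \emph{$[c,d]$-avoiding} if no $x,y\in Y$ satisfy $c\le\rk(x-y)\le d$. The case $c=d=n-t+1$ is that of $(t-1)$-intersection-free sets. The case $c=1$ is that of rank-metric codes with minimum distance greater than $d$, whose largest size in $M_n$ is $q^{n^2-dn}$ by a theorem of Delsarte~\cite{Del}. The exponent turns out to interpolate linearly between these two cases.

\begin{theorem}
\label{thm:interval}
Let $\eps>0$ and let $n$ be sufficiently large in terms of $\eps$. For every prime power $q$ and all integers $1\le c\le d\le n$ with $c+d\le n+2$, a largest $[c,d]$-avoiding set $Y$ in $G_n$ satisfies
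\[
\Bigl\lvert\,\log_q\abs{Y}-\Bigl(n^2-dn+\frac{cd}{2}\Bigr)\Bigr\rvert\le\eps n^2.
\]
The same holds with $M_n$ in place of $G_n$.
\end{theorem}

We record two consequences.

\begin{corollary}
\label{cor:main}
The following hold as $n\to\infty$, uniformly in $q$ and in $n/2\le t\le n$.
\begin{enumerate}[(i)]
\item The graph on $G_n$ in which $x$ and $y$ are adjacent if $\dim\ker(x-y)=t-1$ has chromatic number $q^{(n^2-t^2)/2+o(n^2)}$.
\item The largest family of $n$-dimensional subspaces of $\FF_q^{2n}$ in which no two members meet in dimension $t-1$ has size $q^{(n^2+t^2)/2+o(n^2)}$.
\end{enumerate}
\end{corollary}

The lower bound in Theorem~\ref{thm:main} is valid for every $t$ (Proposition~\ref{pro:construction}). If $t/n\to\tau$, it exceeds the size of a $t$-coset by a factor $q^{\Omega(n^2)}$ as soon as $(1+\tau^2)/2>1-\tau$, that is, as soon as $\tau>\sqrt2-1$. So the exponent of the $t$-cosets is already beaten below $t=n/2$. We do not determine the exponent for $\kappa<\tau<1/2$, and we do not obtain exact sizes. We expect the two constructions to account for all $\tau$.

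\begin{conjecture}
If $t/n\to\tau$, then a largest $(t-1)$-intersection-free set $Y$ in $G_n$ satisfies
\[
\frac{\log_q\abs{Y}}{n^2}\to\max\Bigl\{1-\tau,\ \frac{1+\tau^2}{2}\Bigr\}.
\]
\end{conjecture}

The proofs in~\cite{ErnSch},~\cite{EKL}, and~\cite{KLS} use eigenvalues of Cayley graphs, and ours does not. Fix about $n-d$ rows of a matrix in $Y$, with respect to a random basis, and consider the matrices in $Y$ that share these rows. Then do the same with columns. The ranks of differences seen in the first experiment add to those seen in the second, so the two sets of ranks restrict each other. We show that these restrictions bound the number of completions by about $q^{cd/2}$ in one of the two experiments. For this we fix the remaining rows one at a time, each time as cheaply as possible in terms of entropy. If no cheap step is available, then suitable random walks in $Y$ produce a forbidden distance. The idea of passing to a piece on which no further restriction is too likely is related to the spread approximations of Kupavskii and Zakharov~\cite{KupZak} and to the pseudorandom restrictions in~\cite{EKL} and~\cite{KLS}.

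Section~\ref{sec:background} collects elementary facts, and Section~\ref{sec:construction} gives the construction. Section~\ref{sec:labels} sets up the entropy argument and states its key step, from which we deduce the main results in Section~\ref{sec:proofs}. The key step is proved in Section~\ref{sec:walks}.

\section{Subspaces and entropy}
\label{sec:background}

\subsection{Subspaces}

A \emph{$k$-space} is a subspace of dimension $k$, and random subspaces are uniformly distributed unless stated otherwise. The number of $k$-spaces of $\FF_q^n$ lies between $q^{k(n-k)}$ and $4q^{k(n-k)}$, and $\abs{G_n}\ge q^{n^2}/4$. We write $\col(x)$ and $\row(x)$ for the column space and the row space of a matrix $x$. For a subspace $U$ of $\FF_q^n$, put
\[
M(U)=\{x\in M_n:\col(x)\subseteq U\}.
\]
If $x\in M(U)$ and $f$ is a linear form on $U$, then $fx$ is the row vector obtained by applying $f$ to each column of $x$.

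\begin{lemma}\mbox{}
\label{lem:linear}
\begin{enumerate}[(i)]
\item In a space of dimension $N$, a random $b$-space meets a fixed $a$-space nontrivially with probability at most $q^{a+b-N}$.
\item If $\row(x)\cap\row(y)=0$, then $\col(x-y)=\col(x)+\col(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each nonzero vector lies in the random space with probability at most $q^{b-N}$, which gives (i). For (ii), if $f(x-y)=0$, then $fx=fy$ lies in both row spaces, and so $fx=fy=0$.
\end{proof}

A \emph{walk} is a sequence $x_0,x_1,\dots,x_m$ in $M_n$ together with subspaces $U_1,\dots,U_m$, called the \emph{supports} of its steps, such that $x_i-x_{i-1}\in M(U_i)$. For $a\le b$, we call the segment consisting of the steps $a,\dots,b$ \emph{degenerate} if there is a linear form $f$ on $U_a+\dots+U_b$ that vanishes on neither $U_a$ nor $U_b$ and satisfies $f(x_b-x_{a-1})=0$.

\begin{lemma}
\label{lem:segments}
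If a walk has no degenerate segment, then $\col(x_m-x_0)=U_1+\dots+U_m$.
\end{lemma}
\begin{proof}
Otherwise some nonzero linear form $f$ on $U_1+\dots+U_m$ satisfies $f(x_m-x_0)=0$. The first and the last step on whose supports $f$ does not vanish are the ends of a degenerate segment.
\end{proof}

\subsection{Entropy}

All random variables take finitely many values, and all logarithms are to base $q$. We write $H$ for entropy and $I$ for mutual information and use their standard properties~\cite{CovTho}.

\begin{lemma}
\label{lem:information}
Let $P$ and $Q$ be distributions of a triple $(A,B,C)$ such that $Q\le P/\gamma$. If $A$ and $B$ are conditionally independent given $C$ under $P$, then $I(A;B\mid C)\le\log(1/\gamma)$ under $Q$.
\end{lemma}
\begin{proof}
The chain rule and the nonnegativity of relative entropy give
\[
\log\frac1\gamma\ge\EE_Q\log\frac{Q(A,B,C)}{P(A,B,C)}\ge\EE_Q\log\frac{Q(A\mid B,C)}{P(A\mid C)}\ge\EE_Q\log\frac{Q(A\mid B,C)}{Q(A\mid C)}.\qedhere
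\]
\end{proof}

\section{A construction}
\label{sec:construction}

Like Frankl's construction for sets~\cite{Fra}, ours places clusters of small diameter around the elements of a code. The additional point is that the clusters should use rows and columns in equal measure.

\begin{proposition}
\label{pro:construction}
For all $1\le c\le d\le n$, there is a $[c,d]$-avoiding linear subspace of $M_n$ of dimension at least $n^2-dn+cd/2-d$. One of its cosets has at least a quarter of its elements in $G_n$.
\end{proposition}
\begin{proof}
Put $a=\lfloor(c-1)/2\rfloor$. There is a subspace $\mathcal C$ of $M_{n-a}$ of codimension at most $d(n-a)$ whose nonzero elements all have rank greater than $d$. For $d<n-a$ this is a maximum rank distance code~\cite{Del}, and otherwise we take $\mathcal C=0$.

Consider the matrices in $M_n$ whose lower right block of order $n-a$ lies in $\mathcal C$. Such a matrix has rank greater than $d$ if this block is nonzero, and rank at most $2a<c$ if it is zero. These matrices therefore form a $[c,d]$-avoiding subspace, whose codimension is at most $d(n-a)\le dn-cd/2+d$. The last statement follows by averaging over the cosets.
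\end{proof}

\section{Labels and cuts}
\label{sec:labels}

We now fix $\eps\in(0,1/10)$, integers $1\le c\le d\le n$ with $c+d\le n+2$, and a nonempty $[c,d]$-avoiding set $Y\subseteq M_n$. We assume that $n$ is large in terms of $\eps$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$ for fixed $\eps$, uniformly in all other data. Put
\[
h=\lfloor\eps n\rfloor\quad\text{and}\quad D=d-5h,
\]
and assume that $d\ge6h$. Note that $c\le n/2+1$ and
\begin{equation}
D+c\le n-4h.   \label{eqn:room}
\end{equation}

\subsection{Two sets of ranks}

Let $y\in Y$. We say that a $D$-space $V$ \emph{shows the rank $r$ at $y$} if some $x\in Y$ satisfies $\col(x-y)\subseteq V$ and $\rk(x-y)=r$. Let $R(y)$ be the set of ranks that are shown at $y$ by at least a proportion $n^{-2}$ of all $D$-spaces. Define $R'(y)$ in the same way with row spaces in place of column spaces. Both sets contain $0$. Their elements are at most $D$ and hence less than $c$.

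\begin{lemma}
\label{lem:sum}
If $r\in R(y)$ and $r'\in R'(y)$, then $r+r'\notin[c,d]$.
\end{lemma}
\begin{proof}
Choose $V$ at random among the $D$-spaces that show $r$ at $y$, together with a corresponding $x\in Y$. Independently choose $V'$ and $x'$ for $r'$, so that $\row(x'-y)\subseteq V'$. By Lemma~\ref{lem:linear}(i) and~\eqref{eqn:room}, with probability at least $1-2n^2q^{-4h}$ we have $V\cap\col(x'-y)=0$ and $V'\cap\row(x-y)=0$. In that case $\rk(x-x')=r+r'$ by Lemma~\ref{lem:linear}(ii).
\end{proof}

Choose $Y_0\subseteq Y$ with $\abs{Y_0}\ge4^{-n}\abs{Y}$ such that $R(y)=R$ and $R'(y)=R'$ are the same for all $y\in Y_0$. Let $\rho(u)$ and $\rho'(u)$ be the largest elements of $R$ and $R'$, respectively, that do not exceed $u$. For $1\le u<d$, define
\[
g(u)=\begin{cases}
\rho(u)&\text{for $u\notin R$}\\
c-\rho'(d-u)&\text{for $u\in R$},
\end{cases}
\]
and define $g'(u)$ by interchanging the roles of $R$ and $R'$. Lemma~\ref{lem:sum} gives $\rho(u)+\rho'(d-u)<c$. In particular,
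\begin{equation}
u<g(u)\le c\quad\text{for all $u\in R$ with $u\ge1$}.   \label{eqn:g_range}
\end{equation}
Moreover $u\in R$ and $d-u\in R'$ cannot both hold. If one of them holds, then $g(u)+g'(d-u)=c$, and if neither holds, then $g(u)+g'(d-u)<c$. Summing over $u$, and transposing $Y$ if necessary, we may assume that
\begin{equation}
\sum_{u=1}^Dg(u)\le\frac{cd}{2}.   \label{eqn:g_sum}
\end{equation}

\subsection{Labels}

Let $y$ be uniformly distributed on $Y_0$, and let $V$ be a random $D$-space independent of $y$. A \emph{label of rank $u$} is a random variable $L$, jointly distributed with $y$ and $V$, that determines $V$, a $u$-space $U\subseteq V$, and the coset $y+M(U)$. The space $U$ may depend on $y$. The \emph{potential} of $L$ is
\[
\Phi(L)=H(y\mid L)+H(U\mid y).
\]
Labels of rank $0$ have potential $0$. The following is the key step of the proof.

\begin{proposition}
\label{pro:descent}
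Let $h\le u\le D$. For every label $L$ of rank $u$, there is a label $L'$ of rank $u-1$ such that
\[
\Phi(L)-\Phi(L')\le n-2u+g(u)+8h.
\]
\end{proposition}

\subsection{Cuts}

Fix a label of rank $u\ge1$, and let $\mu$ be the distribution of $(y,L)$. A \emph{part} of a measure $\nu\le\mu$ is a measure $\lambda$ with $0\le\lambda\le\nu$, and its \emph{mass} is its total weight. Suppose that $(y,L)$ is distributed according to a part of positive mass, normalised to a probability distribution. A \emph{cut} of this part is a hyperplane $U_0$ of $U$ with an arbitrary joint distribution with $(y,L)$. With each cut we associate the numbers
\begin{align*}
\alpha&=I\bigl(y;\,U_0,\,y+M(U_0)\mid L\bigr)-H(U_0\mid y,U),\\
\beta&=H(U\mid y,U_0),
\end{align*}
computed in this joint distribution. The chain rule gives
\begin{equation}
\alpha+\beta=H(y\mid L)-H\bigl(y\mid L,U_0,y+M(U_0)\bigr)+H(U\mid y)-H(U_0\mid y).   \label{eqn:loss}
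\end{equation}
For a cut of $\mu$ itself, this is the potential lost by passing to the label $(L,U_0,y+M(U_0))$ of rank $u-1$.

At most $q^{k-u+1}$ spaces of dimension $u$ lie between a given $(u-1)$-space and a given $k$-space. Hence
\begin{equation}
\beta\le n-u+1\quad\text{for every cut}.   \label{eqn:beta}
\end{equation}
In the \emph{uniform cut}, $U_0$ is uniformly distributed among the hyperplanes of $U$, given $(y,L)$. There are at least $q^{u-1}$ hyperplanes, and a coset of $M(U)$ consists of $q^n$ cosets of $M(U_0)$. Hence
\begin{equation}
\alpha\le n-u+1\quad\text{for the uniform cut}.   \label{eqn:alpha}
\end{equation}

The next lemma produces a cut with small $\alpha$ from a degenerate segment. Let $\pi$ be a normalised part of $\mu$, and write $\pi(\,\cdot\mid L)$ for the conditional distribution of $y$ given $L$. A \emph{link} for $\pi$ is a random triple $(x,x',W)$ with the following properties. The variable $W$ determines two values $L$ and $L'$ of the label, with $u$-spaces $U$ and $U'$, and a subspace $T\supseteq U+U'$. We have $x-x'\in M(T)$. Given $W$, the matrices $x$ and $x'$ are independent with distributions $\pi(\,\cdot\mid L)$ and $\pi(\,\cdot\mid L')$.

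\begin{lemma}
\label{lem:collision}
Let $(x,x',W)$ be a link, and let $\Ec$ be an event of probability at least $\gamma>0$ on which $\dim T\le k$. Suppose that on $\Ec$ we are given a random linear form $f$ on $T$ that vanishes on neither $U$ nor $U'$ and satisfies $f(x-x')=0$. Then, in the distribution conditioned on $\Ec$, one of the cuts $U\cap\ker f$ of $(x,L)$ and $U'\cap\ker f$ of $(x',L')$ satisfies
\[
\alpha\le k-u+1+\log(1/\gamma)-H(f\mid x,x',W).
\]
\end{lemma}
\begin{proof}
Write $U_0$ and $U_0'$ for the two cuts. Extend $f$ to $\FF_q^n$ by a fixed rule, and put $z=fx=fx'$. Then $(W,f,z)$ determines $U_0$ and $x+M(U_0)$, and $(x',W,f)$ determines $z$. In the conditioned distribution we therefore have
\begin{align*}
I\bigl(x;\,U_0,\,x+M(U_0)\mid L\bigr)&\le I(x;\,W,x',f\mid L)\\
&=I(x;\,W,x'\mid L)+H(f\mid x',W)-H(f\mid x,x',W).
\end{align*}
Before conditioning, $x$ and $(W,x')$ are conditionally independent given $L$. So the first term is at most $\log(1/\gamma)$ by Lemma~\ref{lem:information}. At most $q^{k-u+1}$ linear forms on $T$ have a prescribed hyperplane of $U'$ as their kernel on $U'$, so that
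\[
H(f\mid x',W)\le H(U_0'\mid x',U')+k-u+1.
\]
Now add the resulting inequality to the one with $x$ and $x'$ interchanged. This shows that the mean of the two values of $\alpha$ satisfies the stated bound.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:interval}}
\label{sec:proofs}

The lower bounds in Theorem~\ref{thm:interval} follow from Proposition~\ref{pro:construction}. For the upper bounds it suffices to show that every $[c,d]$-avoiding set $Y\subseteq M_n$ satisfies
\begin{equation}
\log\abs{Y}\le n^2-dn+\frac{cd}{2}+16\eps n^2.   \label{eqn:goal}
\end{equation}
This is trivial for $d<6h$, so we may use the setting of Section~\ref{sec:labels}.

We start from the label $L_D=(V,y+M(V))$ of rank $D$. Since $M(V)$ has $q^{n(n-D)}$ cosets and $V$ is independent of $y$, we have
\[
\Phi(L_D)\ge\log\abs{Y_0}-n(n-D)+D(n-D).
\]
Now lower the rank step by step to $0$. For $u\ge h$ we apply Proposition~\ref{pro:descent}. For $u<h$ we apply the uniform cut, which loses at most $2n$ by~\eqref{eqn:loss},~\eqref{eqn:beta}, and~\eqref{eqn:alpha}. Since $n-2u+g(u)\ge0$ for $u<h$, we obtain from~\eqref{eqn:g_sum} that
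\[
\Phi(L_D)\le\sum_{u=1}^D\bigl(n-2u+g(u)+8h\bigr)+2hn\le D(n-D)+\frac{cd}{2}+10hn.
\]
Therefore $\log\abs{Y_0}\le n^2-dn+cd/2+15hn$. As $\log\abs{Y}\le\log\abs{Y_0}+2n$, this proves~\eqref{eqn:goal} and hence Theorem~\ref{thm:interval}.

For Theorem~\ref{thm:main}, take $c=d=n-t+1$. The hypothesis $t\ge n/2$ gives $c+d\le n+2$, and we have
\[
n^2-dn+\frac{d^2}{2}=\frac{n^2+(t-1)^2}{2}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (i), the lower bound follows from Theorem~\ref{thm:main}. For the upper bound, use the cosets of the subspace in Proposition~\ref{pro:construction} as colour classes.

For (ii), associate with $x\in M_n$ its graph $\{(v,xv):v\in\FF_q^n\}$. The graphs of $x$ and $y$ meet in dimension $\dim\ker(x-y)$, which gives the lower bound. At least a quarter of the $n$-spaces of $\FF_q^{2n}$ are graphs. By averaging over $\GL(2n,q)$, every family has an image in which at least a quarter of the members are graphs. The upper bound now follows from Theorem~\ref{thm:interval} for $M_n$.
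\end{proof}

\section{Proof of Proposition~\ref{pro:descent}}
\label{sec:walks}

Fix $u$ with $h\le u\le D$ and a label $L$ of rank $u$, and write
\[
g=g(u)\quad\text{and}\quad\Lambda=n-2u+g+4h.
\]

\subsection{Removing the parts with a cheap cut}

Successively subtract from $\mu$ parts of mass at least $n^{-7}$ that have a cut with $\alpha+\beta\le\Lambda$, for as long as this is possible. We obtain $\mu=\mu_1+\dots+\mu_N+\nu$ with $N\le n^7$.

Suppose first that $\nu$ has mass less than $\eps$. Let $\iota$ be a random index recording the summand from which $(y,L)$ is drawn. Use the chosen cut on each $\mu_i$ and the uniform cut on $\nu$, and put $L'=(L,\iota,U_0,y+M(U_0))$. Conditioning on $\iota$ lowers each of $H(y\mid L)$ and $H(U\mid y)$ by at most $H(\iota)$, and it does not increase $H(U_0\mid y)$. By~\eqref{eqn:loss}, the difference $\Phi(L)-\Phi(L')$ is therefore at most $2H(\iota)$ plus the mean of $\alpha+\beta$ over the summands. On $\nu$ we have $\alpha+\beta\le2n\le\Lambda+3n$. Hence
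\[
\Phi(L)-\Phi(L')\le2\log(n^7+1)+\Lambda+3\eps n\le\Lambda+4h,
\]
as required.

From now on we assume that $\nu$ has mass at least $\eps$, and we derive a contradiction. By the choice of $\nu$ and by~\eqref{eqn:beta}, every cut of every part of $\nu$ of mass at least $n^{-7}$ satisfies
\begin{equation}
\alpha+\beta>\Lambda\quad\text{and}\quad\alpha>g-u+4h-1.   \label{eqn:stable}
\end{equation}

Suppose that $u\notin R$. Draw $L$ from the normalised measure $\nu$, and then draw $x$ and $x'$ independently from the conditional distribution of $y$. This is a link with $W=L'=L$ and $T=U$. The space $V$ shows the rank $\rk(x-x')$ at $x$, and the distribution of $(x,V)$ is at most $1/\eps$ times the uniform one. Hence $\rk(x-x')\in R$ with probability at least $1-(n+1)/(\eps n^2)\ge1/2$.

On this event $\rk(x-x')\le\rho(u)=g<u$. Let $f$ be uniformly distributed among the nonzero linear forms on $U$ with $f(x-x')=0$, of which there are at least $q^{u-g-1}$. Lemma~\ref{lem:collision} gives a cut with $\alpha\le g-u+3$ of a part of $\nu$ of mass at least $\eps/2$. This contradicts~\eqref{eqn:stable}.

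Hence $u\in R$. By~\eqref{eqn:g_range} we have $u<g\le c$, and by the definition of $g$ we have $c-g\in R'$.

\subsection{Walks that grow by one dimension at a time}

Let $\pi$ be the joint distribution of $(y,L,U_0)$ for some cut, and put $J=g-u+h+1$. The \emph{$\pi$-walk} is defined as follows. Draw $(x_0,L_1)$ from $\pi$. Given $L_i$, draw $x_i$ from $\pi(\,\cdot\mid L_i)$. Then draw a hyperplane $U_0$ from its conditional distribution given $(y,L)=(x_i,L_i)$, and draw $L_{i+1}$ from its conditional distribution given $y=x_i$ and $U_0$. Stop at $x_J$.

Let $U_i\subseteq V_i$ be the spaces determined by $L_i$, and put $T_i=U_1+\dots+U_i$. Then $x_0,\dots,x_J$ is a walk in $Y_0$ with supports $U_i$. Consecutive supports share a hyperplane, so
\begin{equation}
\dim T_{i+1}\le\dim T_i+1.   \label{eqn:unit}
\end{equation}
Each of $(x_{i-1},L_i)$ and $(x_i,L_i)$ has the distribution of $(y,L)$ under $\pi$. Given $L_i$, the portions of the process before and after $L_i$ are independent. It follows that $(x_{a-1},x_b,(L_a,\dots,L_b))$ is a link for all $a\le b$, with $T=U_a+\dots+U_b$.

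\begin{lemma}
\label{lem:unit_walk}
Suppose that a part of $\nu$ of mass $p\ge n^{-3}$ has a cut with $\beta\ge g-u+3h$. Then the following hold.
\begin{enumerate}[(i)]
\item There is a distribution $\pi$ of $(y,L,U_0)$ such that $\eps p/2$ times its $(y,L)$-marginal is a part of $\nu$, and such that the $\pi$-walk satisfies $\dim(T_J+V_1)\ge D+h$ with high probability.
\item We have $\beta<c-u+3h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the joint distribution of the given cut. Let $\Ec$ be the event that $P(U\mid y,U_0)\le q^{h-\beta}$, and let $p'$ be its probability. Given $y$ and $U_0$, there are at most $q^n$ possibilities for $U$. Jensen's inequality therefore gives
\[
\beta=\EE\log\frac{1}{P(U\mid y,U_0)}\le\beta-h+p'\log\frac{q^n}{p'}\le\beta-h+p'n+1,
\]
so that $p'\ge\eps/2$. Let $\pi$ be $P$ conditioned on $\Ec$. Then $\eps p/2$ times its $(y,L)$-marginal is a part of $\nu$, and
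\[
\EE_\pi\max_U\pi(U\mid y,U_0)\le\EE_\pi\frac{q^{h-\beta}}{P(\Ec\mid y,U_0)}\le\frac{2}{\eps}\,q^{h-\beta}.
\]
Consequently, if $A$ is a random subspace that is independent of $L_{i+1}$ given $x_i$ and the $i$-th hyperplane of the $\pi$-walk, then
\begin{equation}
\Pr[\,U_{i+1}\subseteq A\text{ and }\dim A\le k\,]\le\frac{2}{\eps}\,q^{k-u+1+h-\beta}.   \label{eqn:escape}
\end{equation}
Taking $A=T_i$ and $k=g+h$, we find that $\dim T_J=g+h$ with high probability.

Suppose that some fixed segment of the $\pi$-walk is degenerate with probability at least $n^{-3}$. Its supports span a space of dimension at most $g+h$. Lemma~\ref{lem:collision} then gives a cut with $\alpha\le g+h-u+1+3\log n$ of a part of $\nu$ of mass at least $n^{-3}\eps p/2\ge n^{-7}$. This contradicts~\eqref{eqn:stable}. There are at most $n^2$ segments, so by Lemma~\ref{lem:segments}, with high probability,
\[
\col(x_i-x_0)=T_i\quad\text{for all $i$}.
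\]

Recall that $c-g\in R'(x_0)$. Given $x_0$, and independently of the rest of the walk, choose $V'$ at random among the $D$-spaces for which some $x'\in Y$ satisfies $\row(x'-x_0)\subseteq V'$ and $\rk(x'-x_0)=c-g$. Fix such an $x'$ and put $C=\col(x'-x_0)$. Given $x_0$, the distribution of $V'$ is at most $n^2$ times the uniform one. The distribution of $(x_0,V_1)$ is at most $n^4$ times the uniform one. By Lemma~\ref{lem:linear}(i) and~\eqref{eqn:room}, with high probability we have $V_1\cap C=0$, and $V'\cap\row(x_i-x_0)=0$ for all $i$ with $\dim T_i\le c$.

Assume that all these events hold. Then $\dim(T_1+C)=u+c-g<c$. If $\dim(T_J+C)\ge c$, then by~\eqref{eqn:unit} there is an $i$ with $\dim(T_i+C)=c$. For this $i$, Lemma~\ref{lem:linear}(ii) gives $\rk(x_i-x')=c$, which is impossible. So with high probability
\begin{equation}
\dim(T_J+C)<c.   \label{eqn:blocked}
\end{equation}
Since $\dim T_J+\dim C=c+h$, this forces $\dim(T_J\cap C)>h$. Together with $V_1\cap C=0$, this proves (i).

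Now suppose that $\beta\ge c-u+3h$, and apply~\eqref{eqn:escape} with $A=T_i+C$ and $k=c$. With high probability, $\dim(T_i+C)$ increases in every step until it reaches $c$. It starts at $u+c-g$, and $J-1\ge g-u$. This contradicts~\eqref{eqn:blocked} and proves (ii).
\end{proof}

We draw two conclusions. First, every cut of every part of $\nu$ of mass at least $n^{-3}$ satisfies
\begin{equation}
\alpha>d-u+h.   \label{eqn:wide}
\end{equation}
Indeed, otherwise~\eqref{eqn:stable} gives
\[
\beta>(n-d)+g-u+3h\ge c-u+3h,
\]
because $n-d\ge c-2$ and $g\ge2$. Since $c\ge g$, this contradicts Lemma~\ref{lem:unit_walk}(ii).

Second, by~\eqref{eqn:alpha} and~\eqref{eqn:stable}, the uniform cut of $\nu$ satisfies $\beta\ge g-u+3h$. We fix the distribution $\pi$ that Lemma~\ref{lem:unit_walk}(i) provides for this cut, and we put $p_0=\eps^2/2$. Then $p_0\,\pi(y,L)\le\nu(y,L)$ for all values of $y$ and $L$.

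The $\pi$-walk can raise a dimension by exactly one at a time, but we only control it over a range of length $h$. It remains to find a second walk that gets within $h$ of the forbidden interval.

\subsection{Walks that grow slowly}

For a $D$-space $V$, a \emph{$V$-step} from $x\in Y_0$ is defined as follows. Draw $L$ from its conditional distribution under $\mu$, given $y=x$ and given $V$. Declare the step \emph{active} with probability $p_0\,\pi(x,L)/\mu(x,L)$. An active step moves to a point drawn from $\pi(\,\cdot\mid L)$ and has support $U$. An inactive step stays at $x$ and has support $0$.

Since $y$ and $V$ are independent under $\mu$, for each fixed $V$ this step is reversible with respect to the uniform distribution on $Y_0$. If $x$ and $V$ are uniform and independent, then the step is active with probability $p_0$. Given that it is active, its two ends and its label are distributed like $(x_0,x_1,L_1)$ in the $\pi$-walk.

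Put $K=\lceil64/(\eps p_0)\rceil$ and $s=\lfloor h/K\rfloor$. For $0\le k\le K$ put $D_k=D+ks$, so that $D_k\le D+h$. A \emph{$0$-block} in a $D$-space $V$ is a $V$-step. A \emph{$(k+1)$-block} in a $D_{k+1}$-space consists of two consecutive $k$-blocks in independent random $D_k$-subspaces of this space. Blocks are again reversible. The \emph{support} of a block is the sum of the supports of its steps, and it is contained in the space of the block.

Let $\sigma_k$ be the expected dimension of the support of a $k$-block in a random $D_k$-space, started at a uniform point. Since $0\le\sigma_0\le\dots\le\sigma_K\le n$, we can fix $k<K$ with $\sigma_{k+1}-\sigma_k\le n/K$.

A \emph{junction} is a pair $(x,F)$, where $x\in Y_0$ and $F$ is a $D_{k+1}$-space. For a uniform junction, let $S$ and $S'$ be the supports of two $k$-blocks that start at $x$, in random $D_k$-subspaces of $F$, and are independent given the junction. Reversing the first and appending the second gives a $(k+1)$-block. Hence the subspace distance
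\[
\Delta(S,S')=2\dim(S+S')-\dim S-\dim S',
\]
which is a metric, has mean $2(\sigma_{k+1}-\sigma_k)\le2n/K$. We can therefore assign to each junction a subspace $Z(x,F)$ such that $\EE\,\Delta(S,Z(x,F))\le2n/K$. By Markov's inequality,
\begin{equation}
\Pr\bigl[\Delta(S,Z(x,F))>h/4\bigr]\le\frac{8n}{Kh}\le\frac{p_0}{4}.   \label{eqn:centre}
\end{equation}

We now define the \emph{main walk}. Choose a random subspace $E^*$ of dimension $n-2h$ and a uniform junction $(x,F)$ with $F\subseteq E^*$. A \emph{transition} from $(x,F)$ chooses a random $D_k$-space $E\subseteq F$, runs a $k$-block in $E$ from $x$ to some point $x'$, and moves to $(x',F')$, where $F'$ is a random $D_{k+1}$-space with $E\subseteq F'\subseteq E^*$. Let $E_j$ and $S_j$ be the space and the support of the $j$-th block, and put $P_j=S_1+\dots+S_j$. The main walk consists of $m$ transitions, where
\[
\ell=\lceil n/s\rceil\quad\text{and}\quad m=2\ell\lceil n/h\rceil.
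\]
Note that $m$ and the total number $2^km$ of steps are bounded in terms of $\eps$.

\begin{lemma}
\label{lem:slow_walk}
With probability bounded below by a positive constant depending only on $\eps$, we have $S_1\ne0$ and there is a $j\le m$ with $c-h\le\dim P_j\le d$.
\end{lemma}
\begin{proof}
Call a transition \emph{good} if the support of its block is nonzero and is at distance at most $h/4$ from both $Z(x,F)$ and $Z(x',F')$. By~\eqref{eqn:centre} and reversibility, a transition is good with probability at least $p_0/2$.

On the set of states $(E^*,x,F)$, let $B$ be the matrix whose entries are the probabilities of passing from one state to another by a good transition. This matrix is symmetric, and the initial state is uniform. Let $e$ be the positive constant vector of norm $1$. Since $m$ is even, the spectral theorem and Jensen's inequality show that all $m$ transitions are good with probability
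\[
\langle e,B^me\rangle\ge\langle e,Be\rangle^m\ge(p_0/2)^m.
\]
(This is the even case of the Blakley-Roy inequality~\cite{BlaRoy}.)

Next we show that the spaces $E_j$ mix quickly. They evolve independently of the points and labels. Condition on the process up to the end of the $j$-th block, fix a nonzero vector $v\in E^*$, and let $\theta_i$ be the probability that $v\in E_{j+i}$. A vector outside $E$ lies in $F'$ with probability at most $q^{s+D_k-\dim E^*}$. A nonzero vector in $F'$ lies in the next $D_k$-space with probability at most $q^{-s}$. Hence
\[
\theta_{i+1}\le q^{-s}\theta_i+q^{D_k-n+2h},
\]
and so $\theta_\ell\le q^{-n}+2q^{D+3h-n}$. If $\dim P_j<c$, then by~\eqref{eqn:room} the space $E_{j+\ell}$ meets $P_j$ nontrivially with probability at most $q^{c-n}+2q^{-h}$. So with high probability we have $S_{j+\ell}\cap P_j=0$ for all $j\le m-\ell$ with $\dim P_j<c$.

Suppose that this holds and that all transitions are good. Each $S_j$ is nonzero and thus has dimension at least $u\ge h$. As long as $\dim P_j<c$, this dimension therefore grows by at least $h$ in every $\ell$ transitions, and so $\dim P_m\ge c$. Let $j$ be the least index with $\dim P_j\ge c-h$. If $j=1$, then $\dim P_j\le D+h\le d$. If $j>1$, then $S_{j-1}$ and $S_j$ are both within distance $h/4$ of the subspace assigned to their common junction. Hence $\dim P_j\le\dim P_{j-1}+h/2<c$.
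\end{proof}

\subsection{Joining the two walks}

To each active step of the first block of the main walk we attach a $\pi$-walk. Its label $L_1$ is the label of the step, its point $x_0$ is the end of the step, and its point $x_1$ is the start of the step. The remaining points $x_2,\dots,x_J$ are generated from $(x_1,L_1)$, independently of everything else. Given that the step is active, this has the distribution of the $\pi$-walk. The associated \emph{joined walk} runs through $x_J,\dots,x_1,x_0$ and then follows the main walk to its end.

We claim that, with high probability, all joined walks have the following two properties.
\begin{enumerate}[(a)]
\item We have $\dim(T_J+E^*)\ge\dim E^*+h$.
\item No segment whose supports span a space of dimension at most $d$ is degenerate.
\end{enumerate}

There are at most $2^k$ joined walks, so it suffices to consider the one attached to a fixed step. In the main walk, the starting point of each step is uniform and independent of all the randomly chosen spaces. Hence, given that the fixed step is active and given the attached $\pi$-walk, $E^*$ is a random $(n-2h)$-space containing $V_1$. By Lemma~\ref{lem:unit_walk}(i), with high probability the image of $T_J$ in $\FF_q^n/V_1$ contains an $h$-space. By Lemma~\ref{lem:linear}(i), this $h$-space meets $E^*/V_1$ nontrivially with probability at most $q^{-h}$. This proves (a).

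For (b), fix the position of a segment. It can be degenerate only if its first and last steps have nonzero supports. Condition on all its steps in the main walk having prescribed activities, with the first and last step of the segment active. If the segment uses the attached $\pi$-walk, condition also on the fixed step being active. Then the two ends of the segment, together with the list of labels of its active steps, form a link for $\pi$. To see this we distinguish three cases.

For a segment inside the $\pi$-walk, it was noted above. For a segment inside the main walk, condition on all the randomly chosen spaces. The starting point is then uniform. Given that the first step is active with label $L$, this point has distribution $\pi(\,\cdot\mid L)$ and is independent of all that follows, while the last point is drawn afresh given the last label. For a segment that extends to both sides of the fixed step, both ends are drawn afresh and independently given their labels.

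The same remains true if we condition only on the activity of the first, the last, and (where needed) the fixed step, and include the other activities in $W$. Moreover, on this event the unnormalised distribution of either end and its label is at most $p_0\,\pi(y,L)\le\nu(y,L)$. Suppose that the segment violates (b) with probability at least $n^{-3}$. Then Lemma~\ref{lem:collision} gives a cut with
\[
\alpha\le d-u+1+3\log n
\]
of a part of $\nu$ of mass at least $n^{-3}$, contrary to~\eqref{eqn:wide}. The number of segments is at most $n^2$ times a constant depending on $\eps$, so (b) follows.

Hence there is an outcome in which (a), (b), and the conclusion of Lemma~\ref{lem:slow_walk} all hold. Let $j$ be as in that lemma, and consider the joined walk attached to the first active step. This step lies in the first block because $S_1\ne0$. We have $T_1\subseteq P_j\subseteq E^*$, so (a) gives
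\[
\dim(T_J+P_j)\ge\dim P_j+h\ge c,
\]
while $\dim(T_1+P_j)=\dim P_j\le d$. By~\eqref{eqn:unit} there is an $i$ with
\[
c\le\dim(T_i+P_j)\le d.
\]
Let $x^*$ be the end of the $j$-th block. The steps of the main walk before the first active one have support $0$. So the supports of the joined walk from $x_i$ to $x^*$ span exactly $T_i+P_j$. By (b) and Lemma~\ref{lem:segments}, we conclude that
\[
\rk(x^*-x_i)=\dim(T_i+P_j)\in[c,d].
\]
This is impossible, since $x_i$ and $x^*$ lie in the $[c,d]$-avoiding set $Y$. Therefore $\nu$ has mass less than $\eps$, and Proposition~\ref{pro:descent} is proved.\qed

\end{document}
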